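\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[True deformations of $\fm_0$ in all weights]
{True deformations of the infinite dimensional filiform Lie algebra $\fm_0$ in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Filiform Lie algebra, maximal class, deformation, Witt algebra}
\subjclass[2020]{17B65, 17B56, 17B70}

\begin{abstract}
Let $\fm_0$ be the Lie algebra with basis $e_1,e_2,\dots$ and brackets
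$[e_1,e_i]=e_{i+1}$, $i\geq2$, over a field of characteristic zero. We determine
the unobstructed classes of $H^2(\fm_0,\fm_0)$ in every weight. In each
nonnegative weight they form exactly two lines. This settles a problem of
Fialowski and Wagemann and proves a conjecture of Millionshchikov. We then allow
all nonnegative weights at once and classify the non-solvable complete Lie
algebras of maximal class. All of them are Lie algebras of formal vector fields
on the line, which answers a question of L\"ofwall.
\end{abstract}
\maketitle

\section*{Introduction}

We work over a field $\K$ of characteristic zero. The Lie algebra $\fm_0$ has a
basis $e_i$, $i\geq1$, whose only non-zero brackets are, up to skew-symmetry,
$[e_1,e_i]=e_{i+1}$ for $i\geq2$. Its importance comes from a theorem of Vergne
\cite{Ver}: \emph{a graded Lie algebra $\bigoplus_{i\geq1}\fg_i$ generated by
$\fg_1$, with $\dim\fg_1=2$ and $\dim\fg_i=1$ for all $i\geq2$, is isomorphic to
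$\fm_0$, graded so that $e_1$ and $e_2$ have degree $1$.} Every infinite
dimensional Lie algebra of maximal class is therefore a deformation of $\fm_0$.
The known non-solvable examples come from the vector fields $E_i=t^{i+1}d/dt$,
which satisfy $[E_i,E_j]=(j-i)E_{i+j}$. We write $L_q$ for the span of the $E_i$
with $i\geq q$, $\widehat L_q$ for its completion, and $W^q=\K E_1\oplus L_q$
for $q\geq2$.

Give $e_i$ degree $i$, and let $H^2_l(\fm_0,\fm_0)$ be the part of weight $l$ of
the adjoint cohomology. A class is \emph{unobstructed}, or gives a \emph{true
deformation}, if it is represented by the linear term of a formal deformation.
Fialowski and Wagemann \cite{FW} showed that each $H^2_l(\fm_0,\fm_0)$ is
infinite dimensional and studied its unobstructed classes for $l\leq1$. In
weights $0$ and $1$ they found exactly two up to scalars; in weight $0$ this
corresponds to the classification in \cite{Fia1,SZ}. For $l\geq2$ they
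constructed two true deformations and left open whether there are others, and
even whether the set of solutions has finite dimension.

Millionshchikov computed the full adjoint cohomology \cite{Mil1}, wrote down the
quadratic equations of the problem, and conjectured that there are no further
solutions \cite{Mil2}. Put $q=l+2$. Barron, Kerner and Tvalavadze \cite{BKT}
proved the conjecture for $q=3$, and for general $q$ under the assumption that
the first $q+1$ brackets of consecutive components vanish. They also report
computer calculations of Vaughan-Lee for $q=3,4$. Tvalavadze \cite{Tva} treated
algebras with polynomial multiplication. For the analogous problem in positive
characteristic see \cite{MU}.

To state our result we need two kinds of cocycles of weight $l$, both vanishing
when an argument is $e_1$. The \emph{$k$-family} $\varphi_k$ of \cite{FW}, which
we use for $k\geq2$ and $2k+l\geq1$, is given by
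$$\varphi_k(e_i,e_j)=(-1)^{k-i}\binom{j-k-1}{k-i}e_{i+j+l}\qquad(2\leq i\leq k<j)$$
and is zero on the other pairs $i<j$. For $l\geq0$, the cocycle
$$\psi(e_i,e_j)=(j-i)\,\frac{(i+l-2)!\,(j+l-2)!}{(i+j+2l-2)!}\,e_{i+j+l}\qquad(i,j\geq2)$$
deforms $\fm_0$ into $W^{l+2}$.

\begin{theo}\label{main}
The set of unobstructed classes in $H^2_l(\fm_0,\fm_0)$ is
\begin{itemize}
\item the union of the two lines $\K\varphi_2$ and $\K\psi$, for every $l\geq0$;
\item zero, for $l=-1$;
\item the plane spanned by $\varphi_2$ and $\varphi_3$, for $l=-2$;
\item the plane spanned by $\varphi_3$ and $\varphi_4-\varphi_2$, for $l=-3$;
\item the line $\K\varphi_{-l}$, for $l\leq-4$.
\end{itemize}
\end{theo}

For $l=-2$ and $l\leq-4$ the dimension is one less than stated in the arXiv
version of \cite{FW}; the reason is given at the end of Section 3. The first
item is Millionshchikov's conjecture. In terms of Lie algebras it reads as follows.

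\begin{theo}\label{graded}
Let $q\geq2$ and let $\fg=\fg_1\oplus\bigoplus_{i\geq q}\fg_i$ be a graded Lie
algebra whose displayed components are one-dimensional, with
$[\fg_1,\fg_i]=\fg_{i+1}$ for $i\geq q$. Then $\fg$ is isomorphic to $\fm_0$, to
$W^q$, or to the algebra with basis $z,x_q,x_{q+1},\dots$ and non-zero brackets
$[z,x_i]=x_{i+1}$ $(i\geq q)$, $[x_q,x_j]=x_{q+j}$ $(j>q)$.
\end{theo}

The grading can be dispensed with. By a \emph{complete filiform Lie algebra} we
mean the space of formal series $\sum_{i\geq1}c_ie_i$ with a continuous Lie
bracket such that
\begin{equation}\label{fil}
[e_1,e_i]=e_{i+1},\qquad [e_i,e_j]\in\prod_{l\geq0}\K e_{i+j+l}\qquad(i,j\geq2).
\end{equation}
These are the deformations of $\fm_0$ in which all nonnegative weights may occur
together. Let $L$ be any residually nilpotent Lie algebra whose lower central
series satisfies $\dim L/L^2=2$ and $\dim L^n/L^{n+1}=1$ for all $n\geq2$.
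Applying Vergne's theorem to $\operatorname{gr}L$ and lifting $e_1,e_2$, one sees
that the completion of $L$ has the form \eqref{fil}. Put
$W(q,c)=\K(E_1+cE_2)\oplus\widehat L_q$.

\begin{theo}\label{filtered}
A complete filiform Lie algebra either has abelian derived algebra, or is
isomorphic to exactly one of the algebras $W(q,0)$, $q\geq2$, and $W(q,1)$,
$q\geq3$.
\end{theo}

L\"ofwall \cite{Lof} proved that solvable infinite filiform Lie algebras have
abelian derived algebra, and completed Bratzlavsky's classification of them. He
asked whether a non-solvable one can fail to be a subalgebra of the Witt algebra.
Taking for the latter the algebra of formal vector fields, Theorem \ref{filtered}
shows that it cannot.

Sections 1 and 2 translate the deformation problem into one about graded Lie
algebras, and Section 3 treats negative weights. Section 4 is the core of the
paper. Instead of solving the quadratic equations level by level, we fix a
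solution and study its modules with one-dimensional components over valued
fields. This produces \emph{linear} difference equations for the structure
constants, hence asymptotic expansions, and the leading terms determine the
solution. Theorem \ref{filtered} is proved in Section 5.

\section{The space $H^2(\fm_0,\fm_0)$}

This space is known \cite{FW,Mil1}. We derive the description that we shall use.
Let $V$ be the span of the $e_i$, $i\geq2$. Giving $e_1$ \emph{height} $0$ and $V$
height $1$ defines a second grading of $\fm_0$ and of its cochains. A $2$-cochain
has components of heights $0$, $-1$ and $-2$.

A cochain of height $0$ is a map $e_1\wedge V\to V$. It is a coboundary, since
$d\alpha(e_1,e_i)=\alpha(e_{i+1})-[e_1,\alpha(e_i)]$ can be solved recursively for
$\alpha\colon V\to V$. A cochain of height $-2$ has the form
$\omega(e_i,e_j)=b_{ij}e_1$, $i,j\geq2$. Its differential on $(e_i,e_j,e_k)$ is
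$b_{ij}e_{k+1}+b_{jk}e_{i+1}+b_{ki}e_{j+1}$, so \emph{$d$ is injective in height
$-2$}. In height $-1$, the component $e_1\wedge V\to\K e_1$ can be removed by the
coboundary of some $\alpha\colon V\to\K e_1$, because
$d\alpha(e_1,e_i)=\alpha(e_{i+1})$. Only $\alpha(e_2)$ remains free, and it
contributes the multiples of $\varphi_2$ in weight $-1$.

Thus every class of weight $l$ has a \emph{normalized} representative $\omega$,
that is, one with values in $V$ and $\omega(e_1,\cdot)=0$. It is unique if
$l\neq-1$, and unique up to $\K\varphi_2$ if $l=-1$.

We now fix $l$ and renumber the basis:
$$q=l+2,\qquad z=e_1,\qquad x_i=e_{i-l}\quad(i\geq q).$$
Then $\omega(x_i,x_j)=a_{ij}x_{i+j}$, where $a_{ij}=0$ if $i+j<q$, and the cocycle
condition is
\begin{equation}\label{pascal}
a_{ij}=-a_{ji},\qquad a_{ij}=a_{i+1,j}+a_{i,j+1}\qquad(i,j\geq q).
\end{equation}
Any solution of \eqref{pascal} will be called an \emph{array}. An array is
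determined by the numbers $u_i=a_{i,i+1}$, by induction on $j-i$. The family
$\varphi_k$ has $u_i=\delta_{i,k+l}$. We denote by $\epsilon$ the array with
$\epsilon_{qj}=1$ for $j>q$ and $\epsilon_{ij}=0$ for $i,j>q$; it is the array of
$\varphi_2$. For $q\geq2$ the array of $\psi$ is
$$w_{ij}=(j-i)\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.$$
These are the structure constants of $W^q$ in the basis $z=E_1$, $x_i=(i-2)!\,E_i$.

\begin{lem}\label{row}
If an array satisfies $a_{qj}=c$ for all large $j$, then $a=c\epsilon$.
\end{lem}

\begin{proof}
We may assume $c=0$, say $a_{qj}=0$ for $j\geq j_0$. By \eqref{pascal}, $a_{ij}=0$
whenever $j\geq j_0$, hence also whenever $i\geq j_0$. Now use descending
induction on $i+j$.
\end{proof}

\section{Massey products and graded Lie algebras}

All obstructions can be handled at once. For $l\geq-1$ the following statement is
the criterion of \cite{FW} that the Massey square vanish as a cochain.

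\begin{prop}\label{crit}
A normalized cocycle of weight $l$ is unobstructed if and only if there are
scalars $b_{ij}$, zero unless $i+j=1$, such that
\begin{equation}\label{alg}
[z,x_i]=x_{i+1},\qquad[x_i,x_j]=a_{ij}x_{i+j}+b_{ij}z
\end{equation}
is a Lie bracket.
\end{prop}

\begin{proof}
Let $[\,,]+t\omega+\sum_{n\geq2}t^n\omega_n$ be a formal deformation. All
components of its coefficient of $t^n$ have height at least $-n$, and equality is
possible only for $n\leq2$. Let $\omega'$ be the component of height $-2$ of
$\omega_2$. Taking the part of height $-n$ in the coefficient of $t^n$ of the
Jacobi identity, we see that $[\,,]+t\omega+t^2\omega'$ is a Lie bracket. In
particular $d\omega'$ has weight $2l$. So has $\omega'$, because $d$ is injective
in height $-2$. Setting $t=1$ gives \eqref{alg}. Conversely, writing \eqref{alg}
in the basis $z$, $tx_i$ gives a deformation with linear term $\omega$.
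\end{proof}

The Lie algebra $\fg$ defined by \eqref{alg} is graded by $\deg z=1$,
$\deg x_i=i$. If $q\geq1$, then all $b_{ij}$ vanish. Hence Theorem \ref{graded}
follows from the first item of Theorem \ref{main} by rescaling the $x_i$.

Let $T$ be the shift of sequences, $Tf(n)=f(n+1)$, and let $\Delta=T-1$. Put
$f_i(n)=a_{in}$, so that $f_{i+1}=-\Delta f_i$. For large $n$, the Jacobi identity
for $x_i,x_j,x_n$ reads
\begin{equation}\label{jac}
f_j(n)f_i(n+j)-f_i(n)f_j(n+i)=a_{ij}f_{i+j}(n)+b_{ij},
\end{equation}
where the first term on the right is absent if $i+j<q$. In particular the $b_{ij}$
are quadratic polynomials in the entries of $a$. The left side equals
$f_j\cdot(T^j-1)f_i-f_i\cdot(T^i-1)f_j$. So if $f_i$ and $f_j$ are polynomials, or
asymptotic series, with leading terms $C_in^{\sigma-i}$ and $C_jn^{\sigma-j}$,
then the left side of \eqref{jac} is
\begin{equation}\label{lead}
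\sigma(j-i)\,C_iC_j\,n^{2\sigma-i-j-1}+\text{lower terms}.
\end{equation}

\section{Deformations in negative weights}

Here $q\leq1$. Let $\fg$ be a Lie algebra \eqref{alg}. Vergne's theorem applies to
its positive part and shows that $a_{ij}=0$ for $i,j\geq2$. Hence $u_i=0$ for
$i\geq2$. For large $n$ we have $f_2=0$ and $f_1=u_1$, and every $f_i$ is a
polynomial. In this section $f_i$ denotes that polynomial.

\subsection{True deformations in weights $-1$ and $-2$}
If $l=-1$, then $q=1$ and $a=u_1\epsilon$, which is a coboundary.

If $l=-2$, then $q=0$ and only $u_0,u_1$ can be non-zero. All their values occur.
Take a copy of $\fm_0$ with basis $z,y,x_2,x_3,\dots$, and adjoin the derivation
$x_0$ given by
$$z\mapsto-y-cz,\qquad y\mapsto\nu y,\qquad x_j\mapsto(\nu-(j-1)c)x_j,$$
where $c,\nu\in\K$. With $x_1=y+cz$ we obtain an algebra \eqref{alg} having
$(u_0,u_1)=(\nu-c,c)$.

\subsection{True deformations in weight $-3$}
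Now $q=-1$. Equation \eqref{jac} for $(i,j)=(-1,0)$ becomes
$(u_{-1}+u_1)f_{-1}=0$. If $f_{-1}=0$, then $a=0$ by Lemma \ref{row}. So in all
cases $a$ lies in the plane $u_{-1}=-u_1$, which is spanned by $\varphi_3$ and
$\varphi_4-\varphi_2$.

Conversely, let $\mathfrak{sl}_2=\langle E_{-1},E_0,E_1\rangle$ act on the space
with basis $v_n$, $n\geq1$, by $E_iv_n=(n-1+\lambda(i+1))v_{n+i}$, where
$\lambda\geq2$ is an integer. In the semidirect product put $z=E_1+v_1$,
$x_{-1}=\kappa E_{-1}$ with $\kappa\neq0$, and $x_{i+1}=[z,x_i]$. Then
$x_0=-2\kappa E_0$, $x_1=2\kappa(E_1+\lambda v_1)$, and $x_n$ is a non-zero
multiple of $v_n$ for $n\geq2$. This is an algebra \eqref{alg} with
$(u_0,u_1)=(-2\kappa(\lambda+1),2\kappa)$. These points are Zariski dense in the
plane. Since the $b_{ij}$ are polynomials in $a$, the criterion of Proposition
\ref{crit} is a closed condition, so it holds on the whole plane.

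\subsection{True deformations in weight $l\leq-4$}
Now $q\leq-2$, so $2q+1<q$ and $a_{q,q+1}=0$. Let $a\neq0$. Then $f_q\neq0$ by
Lemma \ref{row}. Let $\sigma\leq1$ be the largest index with $f_\sigma\neq0$. For
$q\leq i\leq\sigma$ the polynomial $f_i$ has degree exactly $\sigma-i$. If
$\sigma=q$, Lemma \ref{row} gives $a_{q,q+1}\neq0$, which is false. So $\sigma>q$.
The right side of \eqref{jac} vanishes for $(i,j)=(q,q+1)$, and \eqref{lead}
yields $\sigma=0$. In particular $u_1=0$.

For $i,j\leq0$ with $i+j\geq q$, the left side of \eqref{jac} now has degree less
than $-i-j=\deg f_{i+j}$, so $a_{ij}=0$. Therefore $u_i=0$ for all $i\neq0$, and
the cocycle is a multiple of $\varphi_{-l}$.

That $\varphi_{-l}$ is unobstructed was shown in \cite{FW}. Here is a direct
model. Let $\mathfrak n$ be the Lie algebra of operators on $\K[t]$ spanned by
multiplication by $t$, denoted $z_0$, and by $x_{-i}=(-d/dt)^i/i!$,
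$0\leq i\leq-q$. In $\mathfrak n\ltimes\K[t]$ put $x_n=t^{n-1}\in\K[t]$ for
$n\geq1$ and $z=z_0-x_1$. This is an algebra \eqref{alg} with $u_i=\delta_{i0}$.

We have proved the following.

\begin{prop}
Theorem \ref{main} holds for all $l<0$.
\end{prop}

In \cite{FW}, the coefficient of $e_1$ in $\omega(e_1,e_{-l})$ is counted as a
further free parameter. However, the cochain having only this coefficient is not
closed: its differential on $(e_1,e_{-l},e_j)$ is a non-zero multiple of $e_{j+1}$
for large $j$. This accounts for the difference in the dimensions.

\section{Deformations in zero and positive weights}

From now on $q\geq2$. We fix an array $a$ for which \eqref{alg}, with $b_{ij}=0$,
is a Lie algebra $\fg$. We must show that $a$ is a multiple of $\epsilon$ or of
$w$. Both arrays have rational entries, so this assertion is unaffected by field
embeddings. As a countable field of characteristic zero embeds in $\C$, we may
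take $\K=\C$.

\subsection{Threads}
Let $F\supset\C$ be a field. For $h\colon\Z\to F$ and $i\geq q$ put
$$h_i(n)=(-\Delta)^{i-q}h(n)=\sum_{r\geq0}(-1)^r\binom{i-q}{r}h(n+r).$$
We call $h$ a \emph{thread} if
\begin{equation}\label{thread}
h_j(n)h_i(n+j)-h_i(n)h_j(n+i)=a_{ij}h_{i+j}(n)\qquad(i,j\geq q,\ n\in\Z).
\end{equation}
This says that $zv_n=v_{n+1}$, $x_iv_n=h_i(n)v_{n+i}$ defines a $\fg$-module. The
name is borrowed from the thread modules over $L_1$, see \cite{Mil3}. The passage
from such shift operators to algebraic geometry is in the spirit of \cite{SW}.

Shifts of threads are threads. So is the reflection $h^*(n)=(-1)^{q+1}h(-n-q)$, as
one sees from $h^*_i(n)=(-1)^{i+1}h_i(-n-i)$.

A \emph{valuation} will be a Krull valuation $|\cdot|$, written multiplicatively,
which is trivial on $\C$. Its residue field has characteristic zero. The first
lemma controls the poles of a thread. Its proof resembles the arguments on
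constituent lengths in positive characteristic, cf.\ \cite{MU}.

\begin{lem}\label{peak}
Let $h$ be a thread over a valued field. If
\begin{equation}\label{pk}
|h(k)|>\max\bigl(1,|h(k+1)|,\dots,|h(k+q)|\bigr),
\end{equation}
then $|h(n)|<B:=\max_{k-q<r\leq k}|h(r)|$ for all $n\leq k-q$. Consequently, for
every thread over a valued field, $|h(n)|$ is bounded for $n\leq0$.
\end{lem}

\begin{proof}
Suppose that $|h(n)|\geq B$ for some $n\leq k-q$, and take the largest such $n$.
Then $|h(r)|\leq|h(n)|$ for $n\leq r\leq k+q$. Let $B'$ be the maximum of $|h|$ on
$[n+q,k+q]$. We have $B'\geq|h(k)|$. By \eqref{pk} and the choice of $n$, this
maximum is attained only at points of $(k-q,k]$.

Let $j$ be one of the $q$ integers with $k<n+j\leq k+q$. By \eqref{thread},
$$h(n)\,h_j(n+q)=h_j(n)\,h(n+j)-a_{qj}\,h_{q+j}(n).$$
Both $h_j(n)$ and $h_{q+j}(n)$ involve only values of $h$ on $[n,k+q]$. Therefore
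$$|h_j(n+q)|\leq\max(1,|h(n+j)|)<B'.$$
Divide $h_j(n+q)$ by an element of value $B'$ and pass to the residue field. We get
$$\sum_{r=r_0}^{r_1}(-1)^r\binom{j-q}{r}\beta_r=0,$$
where the $\beta_r$ do not depend on $j$, $\beta_{r_0}\neq0$, $r_1-r_0\leq q-1$
and $r_1<j-q$. The left side is the non-zero number $\binom{j-q}{r_0}$ times a
non-zero polynomial in $j$ of degree at most $q-1$. It cannot vanish for $q$
values of $j$. This proves the first assertion.

If some $k\leq0$ satisfies \eqref{pk}, boundedness follows. If none does,
descending induction gives $|h(n)|\leq\max(1,|h(1)|,\dots,|h(q)|)$ for $n\leq0$.
\end{proof}

Let $\cS$ be the ring of germs at $+\infty$ of complex sequences.

\begin{prop}\label{tri}
At least one of the following holds.
\begin{itemize}
\item[(a)] There is a thread over a valued field with $|h(0)|>1$ and
$|h(n)|\leq1$ for all $n\geq1$.
\item[(b)] There are two threads over the same field which agree at all $n\geq1$
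and differ at $0$.
\item[(c)] For large $n$, the sequence $f_q(n)$ satisfies a non-trivial linear
recurrence with constant coefficients.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cR$ be the quotient of $\C[H_n:n\in\Z]$ by the radical of the ideal generated
by the equations \eqref{thread}, written for $h(n)=H_n$. Threads over $F$ are the
homomorphisms of $\C$-algebras $\cR\to F$. Assume that (a) and (b) fail.

First, $H_0$ is integral over the subring $A_+=\C[H_n:n\geq1]$. Otherwise
$H_0^{-1}$ is a non-unit of the subring $A'=A_+[H_0^{-1}]$ of $\cR[H_0^{-1}]$.
Choose a maximal ideal $\mathfrak a$ of $A'$ containing it, and a minimal prime
$\mathfrak p\subset\mathfrak a$. Being minimal, $\mathfrak p$ is the contraction
of a prime of $\cR[H_0^{-1}]$. The residue field of that prime has a valuation
ring dominating $(A'/\mathfrak p)_{\mathfrak a}$, and this gives (a).

Next, since (b) fails, $H_0\otimes1-1\otimes H_0$ lies in the radical of the ideal
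of $\cR\otimes_\C\cR$ generated by the $H_n\otimes1-1\otimes H_n$, $n\geq1$.

Both facts involve only finitely many $H_n$. So there is an $N$ such that $H_0$ is
integral over $A=\C[H_1,\dots,H_N]$, and two threads which agree at $1,\dots,N$
agree at $0$. By shifts, reflection and induction, $\cR$ is integral over $A$, and
a thread is determined by its values at $1,\dots,N$.

It follows that only one prime $\mathfrak q$ of $\cR$ lies over a given prime
$\mathfrak p$ of $A$, and that its residue field has only one embedding over
$A/\mathfrak p$ into an algebraic closure. In characteristic zero this means that
$\mathfrak p$ and $\mathfrak q$ have the same residue field. By going-up and
uniqueness, every prime of $\cR$ contains one of the finitely many primes lying
over minimal primes of $A$. As $\cR$ is reduced, it embeds in a finite product of
fields $K_s$, each finitely generated over $\C$.

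Let $X_s$ be a normal projective variety with function field $K_s$. By integrality,
every polar prime divisor of any $H_n$ on $X_s$ is a polar divisor of one of
$H_1,\dots,H_N$. There are finitely many of these. By Lemma \ref{peak}, along each
of them the pole orders of the $H_n$, $n\leq0$, are bounded. So these functions all
lie in $H^0(X_s,\cO_{X_s}(D_s))$ for one divisor $D_s$, and this space is finite
dimensional. Hence there is a non-trivial relation $\sum c_kH_k=0$ in $\cR$ with
$c_k\in\C$.

Finally, $\cS$ is reduced, so by \eqref{jac} there is a homomorphism $\cR\to\cS$
sending $H_k$ to $T^kf_q$. This gives (c).
\end{proof}

\subsection{Tame sequences}
The ring $\cS$ is a vector space over the field of rational functions of $n$. Let
$\cO$ be the discrete valuation ring of rational functions bounded at infinity, and
put $\theta=n\Delta$. Call a germ \emph{tame} if it lies in a finitely generated
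$\cO$-submodule $\Lambda\subset\cS$ with $\theta\Lambda\subset\Lambda$.

Since $\theta(\phi u)=(\theta\phi)u+(T\phi)\theta u$ and $\theta\cO\subset\cO$,
stability need only be checked on generators. If $\Lambda$ is stable under
$\theta$, it is stable under $\Delta$ and $T$, and $n\Lambda$ is stable under
$\theta$. Thus $u$ is tame if and only if $\Delta u$ is: if $\Delta u\in\Lambda$,
use $\cO u+n\Lambda$.

An \emph{expansion} of a germ $u$ is an asymptotic series
$u\sim\sum_sn^sp_s(\log n)$, where the $p_s$ are polynomials and $s$ runs over
finitely many sets $\{s_0,s_0-1,s_0-2,\dots\}\subset\C$. Expansions are unique and
are compatible with sums, products and shifts. The next lemma belongs to the
classical theory of difference equations (cf.\ \cite{Bir}); we include the argument.

\begin{lem}\label{exp}
A tame germ has an expansion, which is non-zero if the germ is non-zero.
\end{lem}

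\begin{proof}
Let $\Lambda\neq0$ be finitely generated and $\theta$-stable. It is free over $\cO$.
A basis, written as a column $Y$, satisfies $\theta Y=M(n)Y$ for a matrix $M$ over
$\cO$, and we may assume that $M(\infty)$ is lower triangular. From
$Y(n+1)=(1+M(n)/n)Y(n)$ we get
\begin{equation}\label{bounds}
n^{-C}\leq\|Y(n)\|\leq n^{C}
\end{equation}
for some $C$ and all large $n$.

Each component $y$ satisfies $\theta y=\lambda y+r$. Here $\lambda$ is an
eigenvalue of $M(\infty)$, and $r$ is a constant linear combination of earlier
components plus an element of $n^{-1}\Lambda$. The substitution
$y=v\,\Gamma(n+\lambda)/\Gamma(n)$ gives
$\Delta v=r\,\Gamma(n)/\Gamma(n+\lambda+1)$. By the formulas of Stirling and
Euler--Maclaurin, a finite expansion of $r$ with error $O(n^\tau)$ therefore gives
one of $y$ with error $O(n^{\tau+\eta})$, for any $\eta>0$. Treating the components
in turn, we improve a finite expansion of $Y$ with error $O(n^\tau)$ to one with
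error $O(n^{\tau-1/2})$. Starting from \eqref{bounds} and iterating, we obtain a
full expansion, with exponents of the form $\lambda,\lambda-1,\dots$

The elements of $\Lambda$ with zero expansion form a finitely generated
$\theta$-stable submodule. If it were non-zero, its basis would violate the lower
bound in \eqref{bounds}.
\end{proof}

\subsection{Linear equations for the structure constants}
We show that each case of Proposition \ref{tri} leads to tameness.

\begin{lem}\label{ab}
In cases {\rm(a)} and {\rm(b)}, the germ $f_q$ is tame, after replacing $a$ by its
image under a suitable embedding of the field $\Q(a_{ij})$ in $\C$.
\end{lem}

\begin{proof}
We first construct, over an extension of $\C$, polynomials $\pi_k$ of degree
exactly $k$ $(k=0,1,2)$ and scalars $G(i,j)$ $(i,j\geq q)$ such that
$G(i,j)=G(i+1,j)+G(i,j+1)$ and
\begin{equation}\label{lin}
\pi_k(j)\,G(i,j-k)-\pi_k(i)\,G(j,i-k)=a_{ij}\,\pi_k(i+j)\qquad(i,j\geq q+2).
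\end{equation}

In case (b), let $h,h'$ be the two threads. Put $G(i,j)=h_i(j)=h'_i(j)$ and
$$\pi_k(j)=h'_j(-k)-h_j(-k)=\sum_{r=0}^k(-1)^r\binom{j-q}{r}(h'-h)(r-k).$$
Subtracting the equations \eqref{thread} for $h'$ and $h$ at $n=-k$ gives \eqref{lin}.

In case (a), Lemma \ref{peak} shows that $|h|$ attains its maximum over $\Z$, and
does so only in $(-q,0]$. Let $n_0$ be the largest point where it is attained. Let
$G(i,j)$ be the residue of $h_i(n_0+j)$, which is defined because $n_0+j\geq1$. Let
$\pi_k(j)$ be the residue of $h_j(n_0-k)/h(n_0)$. By the choice of $n_0$ it is a
polynomial in $j$ of degree $k$. Dividing \eqref{thread} at $n=n_0-k$ by $h(n_0)$
and reducing gives \eqref{lin}.

Now embed in $\C$ the countable field generated by the $a_{ij}$, the $G(i,j)$ and
the coefficients of the $\pi_k$. Fix $i=q+2$ and consider the germs
$$f=f_i,\qquad v_k(n)=n^{1-k}G(n,i-k)\quad(k=0,1,2).$$
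The recurrence for $G$ gives
$$\theta v_1=-v_0,\qquad\theta v_2=-\frac{n}{n+1}(v_1+v_2).$$
Equation \eqref{lin} with $j=n$ takes the form
\begin{equation}\label{three}
G(i,n-k)=f+n^{-1}(\phi_kf+\chi_kv_k),
\end{equation}
where $\phi_k=n\bigl(\pi_k(n+i)/\pi_k(n)-1\bigr)$ and
$\chi_k=\pi_k(i)n^k/\pi_k(n)$ lie in $\cO$, with $\phi_0=0$ and $\chi_0=1$.

Let $\Lambda=\cO f+\cO v_1+\cO v_2$. It contains $\theta v_2$ and $Tv_2$. Compare
\eqref{three} for $k=1$ with the shift of \eqref{three} for $k=2$. Using
$Tf=f+n^{-1}\theta f$ we find
$$\Bigl(1+\frac{T\phi_2}{n+1}\Bigr)\theta f\in\Lambda,$$
so $\theta f\in\Lambda$. Compare \eqref{three} for $k=0$ with the shift of
\eqref{three} for $k=1$. Using $Tv_1=v_1-n^{-1}v_0$ we find
$$\Bigl(1+\frac{T\chi_1}{n+1}\Bigr)v_0\in\Lambda,$$
so $\theta v_1\in\Lambda$. Hence $f=\Delta^2f_q$ is tame, and so is $f_q$.
\end{proof}

\begin{lem}\label{c}
In case {\rm(c)}, the germ $f_q$ is a polynomial, and in particular tame.
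\end{lem}

\begin{proof}
For large $n$ we have $f_q(n)=\sum_\rho P_\rho(n)\rho^n$, with finitely many
$\rho\neq0$ and non-zero polynomials $P_\rho$. Let $\Sigma$ be the set of the
$\rho\neq1$ which occur, and suppose that it is not empty. Write $\rho'=1-\rho$.
Applying $(1-T)^{i-q}$ we obtain, for all large $i$ and $j$,
$$a_{ij}=\sum_{\rho\in\Sigma}Q_\rho(i,j)\,(\rho')^i\rho^j$$
with non-zero polynomials $Q_\rho$. Distinct exponentials are linearly independent
over polynomials. So skew-symmetry shows that $\Sigma$ is stable under
$\rho\mapsto\rho'$.

Consider the Jacobi identity $a_{ij}a_{i+j,k}+a_{jk}a_{j+k,i}+a_{ki}a_{k+i,j}=0$ for
large $i,j,k$. The exponentials in $(i,j,k)$ occurring in its three terms have the bases
$$(\rho'\tau',\rho\tau',\tau),\qquad(\tau,\rho'\tau',\rho\tau'),\qquad
(\rho\tau',\tau,\rho'\tau')\qquad(\rho,\tau\in\Sigma).$$
Those of the first term are distinct and have non-zero coefficients, so each of
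them occurs in another term as well. Multiply the first two coordinates. We find
that for all $\rho,\tau\in\Sigma$ there are $\rho_1,\tau_1\in\Sigma$ with
\begin{equation}\label{bases}
\rho\rho'(\tau')^2=\tau_1\tau_1'\rho_1.
\end{equation}
Choosing $|\rho\rho'|$ and $|\tau'|$ maximal shows that all elements of $\Sigma$
have modulus at most $1$. Choosing them minimal shows that all have modulus at
least $1$. So $|\rho|=|1-\rho|=1$ on $\Sigma$, which means
$\Sigma=\{e^{\pm\pi\sqrt{-1}/3}\}$ and $\rho\rho'=1$. Then \eqref{bases} says
$(\tau')^2\in\Sigma$, which is false.
\end{proof}

\subsection{True deformations in weight $l\geq0$}

\begin{prop}\label{tame}
If $f_q$ is tame, then $a$ is a multiple of $\epsilon$ or of $w$.
\end{prop}

\begin{proof}
Suppose first that the germ $f_q$ is a polynomial. If its degree is $r\geq1$, then
$f_{q+r}$ is a non-zero constant and $f_{2q+r}=0$. Equation \eqref{jac} for
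$(q,q+r)$ then gives $T^{q+r}f_q=f_q$, which is absurd. So $f_q$ is constant, and
Lemma \ref{row} applies.

Suppose now that $f_q$ is not a polynomial. Then all the germs $f_i$ are tame and
non-zero, so they have non-zero expansions. Order the monomials $n^s\log^rn$
lexicographically by $(\operatorname{Re}s,\operatorname{Im}s,r)$. This order is
compatible with products, and
$$\Delta(n^s\log^rn)=s\,n^{s-1}\log^rn+\text{lower terms}.$$
Hence, from some index $i_1$ on, the leading exponent of $f_i$ has negative real
part, and the leading terms are
$$C_i\,n^{\sigma-i}\log^rn,\qquad C_{i+1}=(i-\sigma)C_i\neq0,$$
with $\sigma$ and $r$ independent of $i$. For $i,j\geq i_1$ we compute as in
\eqref{lead}, and \eqref{jac} becomes
$$\sigma(j-i)C_iC_j\,n^{2\sigma-i-j-1}\log^{2r}n+\dots
=a_{ij}\bigl(C_{i+j}\,n^{\sigma-i-j}\log^rn+\cdots\bigr),$$
where the dots are lower terms. If $\sigma=0$, this forces $a_{ij}=0$ for all
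$i,j\geq i_1$, although $f_{i_1}\neq0$. So $\sigma\neq0$, and taking $i\neq j$ we get
$$\sigma=1,\qquad r=0,\qquad a_{ij}=(j-i)C_iC_j/C_{i+j}.$$
Then $C_i=C\,(i-2)!$ for some $C\neq0$, and $a_{ij}=Cw_{ij}$ for $i,j\geq i_1$.

It remains to reach the small indices. The row $i_1$ of the array $a-Cw$ vanishes
eventually. So for large $n$ we have $f_q(n)=Cw_{qn}+P(n)$ with a polynomial $P$;
here $w_{qn}$ is a rational function of $n$ of degree $1-q$. Suppose that $P\neq0$,
with leading term $pn^d$. For $j\geq i_1$, the left side of \eqref{jac} for $(q,j)$
has the non-zero leading term
$$pC_j\bigl(jd+q(j-1)\bigr)n^{d-j},$$
whereas the right side is $O(n^{1-q-j})$. This is impossible since $q\geq2$. So
$P=0$, and $a=Cw$ by Lemma \ref{row}.
\end{proof}

Proposition \ref{tri}, Lemmas \ref{ab} and \ref{c} and Proposition \ref{tame} show
that $a\in\K\epsilon\cup\K w$. Conversely, these arrays define the Lie algebras
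listed in Theorem \ref{graded}. This completes the proof of Theorems \ref{main} and
\ref{graded}.

\section{Identifying the deformed algebras in mixed weights}

Let $L$ be a complete filiform Lie algebra. Put $z=e_1$ and $y_i=e_{i+2}$ for
$i\geq0$. Then
$$[z,y_i]=y_{i+1},\qquad[y_i,y_j]=\sum_{p\geq2}a^p_{ij}\,y_{i+j+p},$$
and each $a^p$ satisfies \eqref{pascal} for $i,j\geq0$. For $n\geq0$, let $p_n$ be
the least $p$ such that $a^p_{ij}\neq0$ for some $i,j\geq n$, with $p_n=\infty$ if
there is none.

If $p_n$ is finite, the lowest order part of the Jacobi identity shows that
$a^{p_n}$ alone defines a graded Lie algebra on $z$ and the $x_{i+p_n}=y_i$,
$i\geq n$. By Section 4, for $i,j\geq n$ the array $a^{p_n}$ is a non-zero multiple
of the $2$-family or of $w_{i+p_n,j+p_n}$. We say accordingly that the $n$th tail
has \emph{type $\epsilon$} or \emph{type $w$}.

If $p_0=\infty$, then $[L,L]$ is abelian. Otherwise put $q=p_0$, and rescale the
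$y_i$ so that the multiple for $n=0$ equals $1$.

\subsection{Deformations starting with the $2$-family}
L\"ofwall \cite{Lof} obtains the following conclusion when $L$ is solvable. Here
solvability is not known in advance.

\begin{prop}\label{metab}
If the $0$th tail has type $\epsilon$, then $[L,L]$ is abelian.
\end{prop}

\begin{proof}
\emph{Step 1: no tail has type $w$.} For $i\geq1$ we have
$[y_0,y_i]=y_{i+q}+\cdots$. If the $n$th tail had type $w$, the lowest order part of
the Jacobi identity for $y_0$ and two elements of that tail would give
$w_{ij}-w_{i,j+q}=w_{i+q,j}$ for all large $i,j$. As rational functions of $j$, the
two sides have degrees $-i$ and $1-i-q$, which differ.

So every tail with $p_n<\infty$ has type $\epsilon$, and then $p_{n+1}>p_n$. In
particular each $a^p_{ij}$ vanishes for large $i,j$. Hence, for fixed $p$ and $i$,
the number $a^p_{ij}$ agrees for large $j$ with a polynomial $P^p_i(j)$.

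\emph{Step 2: passing to operators.} Let $\cD$ be the ring of formal series
$\sum_{s\geq0}S^sP_s(\xi)$, where $P_s\in\K[\xi]$ and $\xi S=S(\xi+1)$. One should
think of $S^sP(\xi)$ as the operator $y_j\mapsto P(j)y_{j+s}$ for large $j$. The
\emph{order} of a series is the least $s$ with $P_s\neq0$. By the Jacobi identity,
$$z\mapsto Z=S,\qquad y_n\mapsto Y_n=\sum_pS^{n+p}P_n^p(\xi)$$
is a continuous homomorphism of Lie algebras $L\to\cD$. The order of $Y_n$ is
$o_n=n+p_n$. When it is finite, the leading coefficient is a constant $C_n\neq0$,
and $o_{n+1}\geq o_n+2$. We have $o_0=q$ and $C_0=1$. We must show that
$p_1=\infty$. Suppose instead that $d=p_1-q\geq1$ is finite.

We have $[S^q,S^sP(\xi)]=S^{q+s}(P(\xi)-P(\xi+q))$, and this difference operator is
surjective on polynomials. Conjugating successively by elements $1+S^sP(\xi)$,
$s\geq1$, we may therefore arrange that $Y_0=S^q$. This changes $Z$, but not the
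leading terms of $Z$ and of the $Y_n$.

For $X=\sum S^sP_s(\xi)$ put $X^0=\sum S^sP_s(0)$ and $X^+=X-X^0$. If $[S^q,X]=0$,
then $X^+=0$. If $[S^q,X]$ has leading term $cS^o$ with $c$ constant, then $X^+$
has leading term $-(c/q)S^{o-q}\xi$. Apply this to $[Y_0,Z]=-Y_1$ and to
$[Y_0,Y_n]=Y_{n+q}+\sum_{p>q}a^p_{0n}Y_{n+p}$, $n\geq1$. We obtain
\begin{equation}\label{plus}
Z^+=\frac{C_1}{q}S^{1+d}\xi+\cdots,\qquad
Y_n^+=-\frac{C_{n+q}}{q}S^{o_{n+q}-q}\xi+\cdots,
\end{equation}
with $Y_n^+=0$ if $Y_{n+q}=0$.

\emph{Step 3: the leading terms.} We claim that for all $n\geq0$
\begin{equation}\label{rec}
o_{n+1}=o_n+1+d,\qquad C_{n+1}=C_1\,o_nC_n/q.
\end{equation}
This is clear for $n=0$. For $n\geq1$ we know by induction that $Y_n\neq0$, and
$$Y_{n+1}=[Z^+,Y_n^0]+[Z,Y_n^+].$$
As $[S^s\xi,S^o]=oS^{s+o}$, the first bracket has leading term
$(C_1o_nC_n/q)S^{o_n+1+d}$. If $Y_{n+1}$ were zero, then $Y_{n+q}$ and $Y_n^+$ would
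be zero too, a contradiction. So $o_{n+1}$ is finite. The second bracket has order
at least $1+o_{n+q}-q\geq o_{n+1}+q-1>o_{n+1}$. This proves \eqref{rec}.

\emph{Step 4: the contradiction.} Now $o_n=q+n(1+d)$, and $Y_n^+$ has order
$o_n+qd$ for $n\geq1$. By \eqref{plus} and \eqref{rec}, the coefficient of
$S^{o_1+o_2+qd}$ in $[Y_1,Y_2]$ is
$$\frac{o_1C_1C_{q+2}-o_2C_2C_{q+1}}{q}
=\frac{o_1C_1^2C_{q+1}}{q^2}\,(o_{q+1}-o_2)\neq0.$$
Note that $o_1+o_2+qd=o_{q+3}$. But $[Y_1,Y_2]=\sum_{p\geq q+d}a^p_{12}Y_{p+3}$ has
order at least $o_{q+d+3}>o_{q+3}$.
\end{proof}

\subsection{Deformations starting with the Witt cocycle}
This case rests on a vanishing theorem. For $q=2$ it is contained in Fialowski's
computation of the adjoint cohomology of $L_1$ \cite{Fia2}.

\begin{prop}\label{van}
For $q\geq2$ and $m\geq1$ we have $H^2_m(W^q,L_1)=0$. Moreover, every $1$-cocycle
$W^q\to L_1$ of weight $1$ vanishes on $E_1$.
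\end{prop}

\begin{proof}
The $1$-cochain $E_i\mapsto\mu_iE_{i+m}$ has a coboundary with coefficients
$$(d\mu)_{ij}=(j-i)\mu_{i+j}+(i+m-j)\mu_i-(j+m-i)\mu_j.$$
Let $c(E_i,E_j)=c_{ij}E_{i+j+m}$ be a cocycle. Solving recursively for $\mu_{j+1}$,
we may assume that $c_{1j}=0$ for all $j$. We shall show that $c$ is then
proportional to an explicit coboundary with rational coefficients, so we may again
take $\K=\C$.

Put $\gamma_i(n)=c_{in}$ and $A_{ij}=i+m-(n-j)(T^j-1)$. For $i,j\geq q$, the cocycle
identities for $(E_1,E_i,E_n)$ and $(E_i,E_j,E_n)$ are
\begin{align}
(i-1)\gamma_{i+1}&=\bigl(i+m-(n-1)\Delta\bigr)\gamma_i,\label{c1}\\
(j-i)\gamma_{i+j}+A_{ij}\gamma_i-A_{ji}\gamma_j&=-(n-i-j-m)\,c_{ij}.\label{c2}
\end{align}

\emph{Step 1: $\gamma=\gamma_q$ is tame.} Let
$\Lambda_r=\sum_{s=0}^r\cO\,n^s\Delta^s\gamma$, so that
$\theta\Lambda_r\subset\Lambda_{r+1}$. By \eqref{c1}, $\gamma_{q+r}$ is congruent
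modulo $\Lambda_{r-1}$ to $n^r\Delta^r\gamma$ times a unit of $\cO$. Expanding
$T^j=(1+\Delta)^j$ gives $A_{ij}\Lambda_r\subset\Lambda_{r+1}+n^{-1}\Lambda_{r+j}$.
Since $q\geq2$, equation \eqref{c2} for $(q,q+1)$ now shows that
$n^{q+1}\Delta^{q+1}\gamma\in\Lambda_q+\cO n$. So $\Lambda_q+\cO n$ is $\theta$-stable.

\emph{Step 2: the indicial polynomials.} Define
\begin{gather*}
g_i(s)=\prod_{r=q}^{i-1}\frac{r+m-s}{r-1},\\
P_{ij}(s)=(j-i)g_{i+j}(s)+(i+m-sj)g_i(s)-(j+m-si)g_j(s).
\end{gather*}
We claim that the $P_{ij}$ generate the ideal $(s-m)$ of $\C[s]$. From
$g_i(m)=(i-1)/(q-1)$ one checks that $P_{ij}(m)=0$. Next,
$P_{qj}(s)=g_j(s)R_j(s)+q+m-sj$, where
$$R_j(s)=(j-q)\prod_{r=j}^{j+q-1}\frac{r+m-s}{r-1}-(j+m-sq)=(q-1)m+O(1/j),$$
locally uniformly in $s$. Let $s$ be a common zero of the $P_{qj}$. For large $j$,
$g_j(s)=(sj-q-m)/R_j(s)$ is then a non-zero rational function of $j$, of degree $1$
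if $s\neq0$ and of degree $0$ if $s=0$. On the other hand
$g_{j+1}(s)/g_j(s)=1+(m+1-s)/(j-1)$, so this degree equals $m+1-s$. Hence $s=m$.
Finally $g_j'(m)=-g_j(m)\sum_{r=q}^{j-1}1/r$, so $P_{qj}'(m)\sim-mj\log j$ is
non-zero for large $j$. This proves the claim.

\emph{Step 3: the expansion of $\gamma$.} Write $\gamma\sim\sum n^sp_s(\log n)$, and
let $\partial$ denote the derivative of polynomials. Let $s\geq1$ be an integer such
that $p_{s+1}=p_{s+2}=\dots=0$. By \eqref{c1}, the coefficient of $n^s$ in
$\gamma_i$ is $g_i(s+\partial)p_s$. So \eqref{c2} gives
\begin{equation}\label{ind}
P_{ij}(s+\partial)\,p_s=-\delta_{s1}\,c_{ij}.
\end{equation}
For $s\geq2$, Step 2 yields $(s-m+\partial)p_s=0$. Thus $p_s=0$ if $s\neq m$, and
$p_s$ is constant if $s=m$.

This constant can be removed. Define $\gamma_i^*$ by
$[(\ad E_1)^m,\ad E_i]\,E_n=\gamma_i^*(n)E_{n+i+m}$. The map
$u\mapsto[(\ad E_1)^m,\ad u]$ is a $1$-cocycle with values in
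$\operatorname{End}L_1$ which vanishes on $E_1$. This says that the $\gamma_i^*$
satisfy \eqref{c1}, and \eqref{c2} with zero right side. Explicitly,
$\gamma_q^*(n)=(n-q)F(n+q)-(n+m-q)F(n)$ with $F(n)=\prod_{r=0}^{m-1}(n-1+r)$. This
is a polynomial with leading term $m(q-1)n^m$. If $m\geq2$, subtract a suitable
multiple of $(\gamma_i^*)$ from $(\gamma_i)$, keeping the constants $c_{ij}$ in
\eqref{c2}. By descending induction we then have $p_s=0$ for all integers $s\geq2$.

So \eqref{ind} holds for $s=1$. Differentiating it and using Step 2 gives
$(1-m+\partial)\partial p_1=0$.

If $m\geq2$, then $p_1$ is constant and $c_{ij}=-p_1P_{ij}(1)$. Take $\mu_1=0$ and
$\mu_i=g_i(1)$ for $i\geq q$. Then $(d\mu)_{1j}=0$ and $(d\mu)_{ij}=P_{ij}(1)$, so
$c$ is a coboundary.

If $m=1$, then $\partial p_1$ is constant and $c_{ij}=-(\partial p_1)P'_{ij}(1)$. Take
\begin{equation}\label{mu}
\mu_1=-\frac1{q-1},\qquad\mu_i=g_i'(1)-\frac1{q-1}\quad(i\geq q).
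\end{equation}
Differentiate at $s=1$ the identity $(j-1)g_{j+1}(s)=(j+1-s)g_j(s)$ and the
definition of $P_{ij}$. This gives $(d\mu)_{1j}=0$ and $(d\mu)_{ij}=P'_{ij}(1)$, so
$c$ is again a coboundary.

For the last assertion, note that a $1$-cochain $\nu$ of weight $1$ with
$(d\nu)_{1j}=0$ for all $j$ is determined by $\nu_1$ and $\nu_q$. It is therefore a
combination of $\ad E_1$ and of the cochain \eqref{mu}. The latter is not closed,
by Step 2. So every cocycle is a multiple of $\ad E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
By Proposition \ref{metab} we may assume that the $0$th tail has type $w$. Put
$X_1=z$ and $X_i=y_{i-q}/(i-2)!$ for $i\geq q$. Then $[X_i,X_j]=(j-i)X_{i+j}$ up to
terms of higher index. Consider continuous linear maps
$\Phi\colon L\to\widehat L_1$ with $\Phi(X_i)=E_i$ up to terms of higher index.

Suppose that the defect $[\Phi u,\Phi v]-\Phi[u,v]$ has only components of weight at
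least $m$; for $m=1$ this is automatic. By the Jacobi identity, its component of
weight $m$ is a $2$-cocycle of $W^q$ with values in $L_1$. It equals some $d\mu$ by
Proposition \ref{van}. After adding $\mu_iE_{i+m}$ to $\Phi(X_i)$, the defect has
weight at least $m+1$. In the limit we obtain an injective homomorphism. Its image
is $\K u\oplus\widehat L_q$, where $u=E_1+c_2E_2+c_3E_3+\cdots$.

For $k\geq2$, the automorphism $\exp(\lambda\ad E_k)$ preserves $\widehat L_q$ and
changes $u$ by $\lambda(1-k)E_{k+1}+\cdots$. So we can remove $c_3,\dots,c_{q-1}$. An
automorphism $E_i\mapsto\lambda^iE_i$ then makes $c_2$ equal to $0$ or $1$. Hence $L$
is isomorphic to $W(q,0)$ or $W(q,1)$. For $q=2$ these coincide.

It remains to distinguish the listed algebras. In $L=W(q,c)$ the lower central
series is $L^n=\widehat L_{q+n-1}$ for $n\geq2$. So $q$ is the largest integer with
$[L^2,L^2]\subset L^{q+4}$, and $\widehat L_q=\{u\in L:[u,L^2]\subset L^4\}$. Let
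$q\geq3$ and suppose that $\Phi\colon W(q,0)\to W(q,1)$ is an isomorphism. It
preserves each $\widehat L_i$, $i\geq q$. Hence
$$\Phi(E_i)=\lambda_i(E_i+\nu_iE_{i+1}+\cdots),\qquad\lambda_i\neq0,\qquad\nu_1=1.$$
The leading terms satisfy $\lambda_{i+j}=\lambda_i\lambda_j$ for $i\neq j$, which
gives $\lambda_i=\lambda_1^i$. After composing with an automorphism of $W(q,0)$ we
may assume that all $\lambda_i=1$. Then $\nu$ is a $1$-cocycle of weight $1$ with
$\nu_1=1$, contrary to Proposition \ref{van}.
\end{proof}

\end{document}
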